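# A short proof of de Cataldo's criteria for perverse Leray filtered specialization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of de Cataldo's paper *Perverse Leray filtration and specialization with applications to the Hitchin morphism* gives seven criteria for the specialization morphism to exist and to be a filtered isomorphism. We deduce all seven from two short lemmas, by computing the cone of the filtered specialization morphism. The argument also shows that, for a proper map and semisimple coefficients, specialization is a filtered isomorphism as soon as it is an isomorphism. An example shows that this fails without semisimplicity, which answers a question in that paper.

## 1. The theorem

### Notation

Varieties are separated schemes of finite type over $\mathbb C$, with the classical topology. We write $D(Y)$ for the bounded constructible derived category of sheaves of $\mathbb Q$-vector spaces on $Y$. All functors are derived. The symbols $\tau_{\le k}$, ${}^pH^k$ and $D^{\le k}$ refer to the middle perverse t-structure. A complex is *semisimple* if it is a finite direct sum of shifts of simple perverse sheaves.

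Let $S$ be a nonsingular connected curve and let $s\in S$. For any variety $A$ over $S$, including $S$ itself, let $i:A_s\to A$ be the special fibre and $j$ its open complement. Nearby and vanishing cycles are normalized as in [dC], so there is a distinguished triangle

$$\phi K\longrightarrow i^*K\xrightarrow{\ \sigma\ }\psi K\longrightarrow \phi K[1]. \tag{1.1}$$

Fix morphisms $X\xrightarrow{f}Y\xrightarrow{v}S$ and a complex $F\in D(X)$. Put

$$G=f_*F,\qquad G_k=\tau_{\le k}G,\qquad P_k={}^pH^k(G),\qquad Q_k={}^pH^0(i^*P_k).$$

### Filtered specialization

There is a unique morphism $d_k:\tau_{<k}i^*G\to i^*G_k$ compatible with the two maps to $i^*G$ (Lemma 2 below). Consider the zigzag

$$v_*\tau_{<k}f_*i^*F\xleftarrow{\ \alpha_k\ }v_*\tau_{<k}i^*G\xrightarrow{\ \delta_k\ }v_*i^*G_k\xleftarrow{\ \beta_k\ }i^*v_*G_k\xrightarrow{\ \sigma_k\ }\psi v_*G_k. \tag{1.2}$$

Here $\alpha_k$ and $\beta_k$ come from base change for $f$ and $v$, the map $\delta_k$ is $v_*d_k$, and $\sigma_k$ comes from (1.1). On the special fibre, $v_*=R\Gamma(Y_s,-)$.

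Following [dC, Definition 3.3.3], we say that $sp$ is **defined** if every $\alpha_k$ and every $\beta_k$ is an isomorphism. It is then the system of maps

$$sp_k=\sigma_k\,\beta_k^{-1}\,\delta_k\,\alpha_k^{-1}.$$

It is a **filtered isomorphism** if it is defined and every $sp_k$ is an isomorphism. In [dC] the same zigzag is written with an overall shift $[-1]$.

As in [dC], we regard such systems as objects and morphisms of the filtered derived category $DF(\mathrm{pt})$. The source of $sp$ is $R\Gamma(X_s,i^*F)$ with its perverse Leray filtration. The target is the corresponding filtered complex for a general nearby fibre.

The following is the main theorem of [dC].

**Theorem A** ([dC, Theorem 3.3.7]).

1. *If $v$ and $f$ are proper, then $sp$ is defined for every $F$, functorially in $F$. If also $\phi G=0$, it is a filtered isomorphism.*
2. *If $v$ is proper, $\phi G=0$ and $f_*\phi F=0$, then $sp$ is a filtered isomorphism.*
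3. *If $f$ is proper and $\phi v_*G_k=0=v_*\phi G_k$ for all $k$, then $sp$ is defined. If also $\phi G=0$, it is a filtered isomorphism.*
4. *If $\phi v_*G_k=0$ for all $k$, $\phi G=0$ and $f_*\phi F=0$, then $sp$ is a filtered isomorphism.*
5. *If $f$ is proper, $F$ is semisimple and $\phi v_*G=0=v_*\phi G$, then $sp$ is defined. If also $\phi G=0$, it is a filtered isomorphism.*
6. *If $v$ is proper, $f$ is projective, $F$ and $i^*F[-1]$ are semisimple and $\phi v_*G=0$, then $sp$ is a filtered isomorphism.*
7. *If $f$ is projective, $F$ and $i^*F[-1]$ are semisimple and $\phi v_*G=0=v_*\phi G$, then $sp$ is a filtered isomorphism.*

## 2. Previous work and what is new

De Cataldo and Maulik proved slightly less precise forms of (1), (3) and (5) in [dCM, Theorem 3.2.1]. The only proof of all of Theorem A that I know is the one in [dC]. It has three components.

- It constructs comparison maps with truncation for each of $i^*$, $i^!$, $\psi$ and $\phi$, and establishes their compatibilities [dC, Lemmas 2.1.2 and 2.2.1].
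- It assembles these maps, the variation triangle and the base change maps into a commutative diagram with twelve vertices. This diagram is chased case by case [dC, §3.3].
- For (6) and (7), it proves that $G$ has no constituent supported on $Y_s$. This step applies the decomposition and relative hard Lefschetz theorems to both $F$ and $i^*F[-1]$, and compares the two Lefschetz symmetries. A further proposition then shows that $d_k$ is invertible [dC, Propositions 2.3.2 and 2.1.5].

In related later work, Hansen and Scholze [HS, Theorem 1.9 and the discussion after it] show, over a regular base, that perverse truncation of universally locally acyclic complexes commutes, up to shift, with restriction to fibres. This generalizes one step of the argument, the invertibility of $d_k$ when $\phi G=0$. We do not use it.

We replace the three components by one statement.

**Theorem B.** *Assume:*

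- **(H1)** *either $f$ is proper, or $\phi G=0$ and $f_*\phi F=0$;*
- **(H2)** *$\phi v_*G_k=0=v_*\phi G_k$ for all $k$.*

*Then $sp$ is defined, and*

$$\operatorname{Cone}(sp_k)\cong R\Gamma(Y_s,Q_k)[-k].$$

*This cone vanishes if $\phi P_k=0$, and it also vanishes if $P_k$ is semisimple.*

Two observations make the proof short.

1. The failure of base change depends only on the complement of the special fibre. There the monodromy triangle controls it directly. This removes $i^!$, the variation triangle and the large diagram.
2. The map $d_k$ does not have to be invertible. It suffices that its cone have no global cohomology. In the semisimple case that cohomology is a direct summand of a complex that vanishes by hypothesis. This removes the hard Lefschetz argument.

The result is also stronger. Parts (5), (6) and (7) become a single statement, without the hypotheses that $\phi G=0$, that $f$ be projective rather than proper, or that $i^*F[-1]$ be semisimple. To my knowledge Theorem B, Corollary C and Example D are new.

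Some ingredients have precedents. The statement of Lemma 1 is implicit in [dC, Remark 3.1.10], where it is obtained by comparison with $i^!$. The truncation computation in Lemma 2 and the epimorphism $P_k\to i_*Q_k$ occur in [dCM, §3.1], where they are used to prove that $d_k$ is invertible. Everything we need from these arguments is proved below.

### Results used without proof

Besides the formalism of derived functors and t-structures, we use three standard theorems. All three are also used without proof in [dC].

- **(E) Exactness.** The functors $\phi$ and $\psi[-1]$ preserve constructibility and are perverse t-exact [KS, Corollary 10.3.13], [Di, Theorem 5.2.21].
- **(PB) Proper base change.** For a proper $S$-morphism $g$, the natural maps $i^*g_*\to g_*i^*$ and $\phi g_*\to g_*\phi$ are isomorphisms [KS, §2.6], [Di, Proposition 4.2.11].
- **(DT) Decomposition theorem.** The direct image of a semisimple complex under a proper morphism is semisimple. This is due to Beilinson–Bernstein–Deligne–Gabber for coefficients of geometric origin, and to Mochizuki, building on Sabbah, in general. The form stated here is [dC′, Theorem 2.1.2].

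Theorem B uses only (E) and (PB). In the proof of Theorem A we use (DT) once, for parts (5)–(7).

## 3. Two lemmas

We recall the definition of $\psi$ and $\phi$. Let $\Delta$ be a small disc centred at $s$, and let

$$p:\widetilde{\Delta^*}\longrightarrow\Delta^*=\Delta\setminus\{s\}\subset\Delta$$

be the universal cover of the punctured disc. We also write $p$ for its base changes. For a complex $K$ on a space over $\Delta$, put

$$\widetilde K=p_*p^*K,\qquad C(K)=\operatorname{Cone}(K\to\widetilde K).$$

Then $\psi K=i^*\widetilde K$ and $\phi K=i^*C(K)[-1]$.

**Lemma 1.** *Let $g:A\to B$ be a morphism of varieties over $S$, and let $K\in D(A)$. If $\phi g_*K=0$ and $g_*\phi K=0$, then the base change map $i^*g_*K\to g_*i^*K$ is an isomorphism.*

*Proof.* Work over $\Delta$. For a bounded below complex $M$, not necessarily constructible, put

$$N(M)=i^*g_*j_!j^*M.$$

This is a triangulated functor, and it depends only on $j^*M$. Applying $i^*g_*$ to the triangle $j_!j^*M\to M\to i_*i^*M$ gives a triangle

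$$N(M)\longrightarrow i^*g_*M\longrightarrow g_*i^*M\longrightarrow N(M)[1], \tag{3.1}$$

whose second arrow is base change. So we must show that $N(K)=0$.

Since $p$ is a local homeomorphism, $p^*g_*=g_*p^*$. Hence $g_*\widetilde K=\widetilde{g_*K}$, compatibly with the maps from $g_*K$, and so $g_*C(K)\cong C(g_*K)$. For $M=C(K)$, the second and third terms of (3.1) are therefore $\phi g_*K[1]$ and $g_*\phi K[1]$. Both vanish, so $N(C(K))=0$.

Away from the special fibre, $p$ is a covering with group $\mathbb Z$. A generator $T$ gives the usual monodromy triangle

$$j^*K\longrightarrow j^*\widetilde K\xrightarrow{\ T-1\ }j^*\widetilde K\longrightarrow j^*K[1].$$

Indeed, represent $K$ by a complex $I$ of injective sheaves. On an evenly covered open set $U$, this is the exact sequence $0\to I(U)\to I(U)^{\mathbb Z}\to I(U)^{\mathbb Z}\to0$ given by the diagonal and the difference operator.

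Thus $j^*C(K)\cong j^*\widetilde K$, and so $N(\widetilde K)\cong N(C(K))=0$. The triangle $K\to\widetilde K\to C(K)$ now gives $N(K)=0$. ∎

**Lemma 2.** *For any $G\in D(Y)$ and any $k$, the following hold.*

*(a) There is a unique morphism $d_k:\tau_{<k}i^*G\to i^*G_k$ over $i^*G$. Its cone is $Q_k[-k]$.*

*(b) If $\phi P_k=0$, then $Q_k=0$.*

*(c) If $P_k$ is semisimple, then $R\Gamma(Y_s,Q_k)$ is a direct summand of $\phi v_*P_k$.*

*Proof.* (a) By (1.1) and (E), the functor $i^*$ sends $D^{\le k}$ into $D^{\le k}$ and $D^{>k}$ into $D^{\ge k}$. So the cone $i^*\tau_{>k}G$ of $i^*G_k\to i^*G$ lies in $D^{\ge k}$. Consequently

$$\operatorname{Hom}(M,i^*G_k)\xrightarrow{\ \sim\ }\operatorname{Hom}(M,i^*G)\qquad\text{for all }M\in D^{<k}.$$

This gives the existence and uniqueness of $d_k$, and identifies it with the composite

$$\tau_{<k}i^*G\xleftarrow{\ \sim\ }\tau_{<k}i^*G_k\longrightarrow i^*G_k. \tag{3.2}$$

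Since $i^*G_k\in D^{\le k}$, the cone of $d_k$ is ${}^pH^k(i^*G_k)[-k]$. Since $i^*G_{k-1}\in D^{<k}$, the triangle $G_{k-1}\to G_k\to P_k[-k]$ gives ${}^pH^k(i^*G_k)=Q_k$.

(b) If $\phi P_k=0$, then $i^*P_k\cong\psi P_k$. By (E), this lies in perverse degree $-1$.

(c) The functor $j_!$ is right t-exact and $i_*$ is t-exact. So the triangle $j_!j^*P_k\to P_k\to i_*i^*P_k$ gives an epimorphism $P_k\to i_*Q_k$ of perverse sheaves. It splits because $P_k$ is semisimple. Hence $\phi v_*i_*Q_k$ is a direct summand of $\phi v_*P_k$.

Finally, $\psi i_*=0$, so $\phi i_*\cong\mathrm{id}$ by (1.1). Therefore

$$\phi v_*i_*Q_k=\phi i_*v_*Q_k\cong R\Gamma(Y_s,Q_k).\qquad ∎$$

## 4. Proofs of the theorems

**Proof of Theorem B.** By (H1), the map $i^*f_*F\to f_*i^*F$ is an isomorphism, either by (PB) or by Lemma 1 applied to $(f,F)$. So every $\alpha_k$ is an isomorphism. By (H2) and Lemma 1 applied to $(v,G_k)$, every $\beta_k$ is an isomorphism. Thus $sp$ is defined.

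By (H2) and (1.1), every $\sigma_k$ is an isomorphism. So the cone of $sp_k$ is isomorphic to the cone of $\delta_k$, which is $R\Gamma(Y_s,Q_k)[-k]$ by Lemma 2(a).

If $\phi P_k=0$, this cone vanishes by Lemma 2(b). If $P_k$ is semisimple, it vanishes by Lemma 2(c), because (H2) and the triangle $G_{k-1}\to G_k\to P_k[-k]$ give $\phi v_*P_k=0$. ∎

**Proof of Theorem A.** If $f$ and $v$ are proper, then $sp$ is defined by (PB). It is functorial because every arrow in (1.2) and (3.2) is a natural transformation, compatible with the passage from $k$ to $k+1$. This proves the first sentence of (1).

In every remaining case (H1) holds by assumption. We check (H2) and apply Theorem B.

*Parts (1)–(4).* In (3), condition (H2) is assumed, so $sp$ is defined. All the other assertions of (1)–(4) assume $\phi G=0$. By (E), this gives $\phi G_k=0$ and $\phi P_k=0$ for all $k$. In particular $v_*\phi G_k=0$. Also $\phi v_*G_k=0$, by (PB) in (1) and (2), and by assumption in (3) and (4). So (H2) holds, and Theorem B shows that $sp$ is a filtered isomorphism.

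*Parts (5)–(7).* In each case $f$ is proper, $F$ is semisimple, and $\phi v_*G=0=v_*\phi G$. In (6), the second equality follows from the first by (PB). By (DT), $G$ is semisimple. So each $G_k$ is a direct summand of $G$, which gives (H2), and each $P_k$ is semisimple. Theorem B shows that $sp$ is a filtered isomorphism. ∎

The statement in [dC] also records, in parentheses, some sufficient conditions for its hypotheses. They are immediate:

- $\phi F=0$ implies $f_*\phi F=0$. If $f$ is proper, it also implies $\phi G=0$, by (PB).
- $\phi G=0$ implies $v_*\phi G=0$ and $v_*\phi G_k=0$, by (E). If $v$ is proper, it also implies $\phi v_*G=0$, by (PB).

## 5. Complements

Nothing in this section is needed for Theorem A.

For $k\gg0$ the truncations in (1.2) have no effect and $\delta_k$ is the identity. We denote this stable value of $k$ by $\infty$. Then $sp_\infty$ is the ordinary, unfiltered specialization morphism.

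**Corollary C.** *Let $f$ be proper and $F$ semisimple, with $v$ arbitrary. Then filtered specialization is defined if and only if ordinary specialization is defined. It is a filtered isomorphism if and only if ordinary specialization is an isomorphism.*

*Proof.* The "only if" statements are the case $k=\infty$.

For the converses, every $\alpha_k$ is invertible by (PB). By (DT), the map $G_k\to G$ is the inclusion of a direct summand. So $\beta_k$ and $\sigma_k$ are direct summands of $\beta_\infty$ and $\sigma_\infty$. If $\beta_\infty$ is invertible, then so is every $\beta_k$, and $sp$ is defined.

If moreover $sp_\infty$ is invertible, then so is $\sigma_\infty$. Hence every $\sigma_k$ is invertible, and $\phi v_*G=0$. It follows that $\phi v_*P_k=0$ for all $k$. By Lemma 2(a) and (c), every $\delta_k$ is invertible. ∎

Question 3.2.9 of [dC] asks for a proper $v$ and a complex $G$ with $\phi v_*G=0$ for which specialization, with $f=\mathrm{id}$, is not a filtered isomorphism. By Corollary C, such a $G$ cannot be semisimple. It can be perverse.

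**Example D.** Let $S=\mathbb A^1$ and $s=0$. Let $U=\{xy=0\}\subset\mathbb A^2$, and let $Y$ be its closure in $\mathbb A^1\times\mathbb P^1$. The inclusion $u:U\to Y$ omits only the smooth point $(0,\infty)$. The map $v=x:Y\to S$ is proper, with $Y_s=\mathbb P^1$. Take $f=\mathrm{id}$ and

$$G=u_*\mathbb Q_U[1].$$

This complex is perverse, because $\mathbb Q_U[1]$ is perverse on the nodal curve $U$ and $u$ is an affine open embedding.

The preimage in $U$ of any open disc in $S$ is contractible. So $v_*G\cong\mathbb Q_S[1]$ and $\phi v_*G=0$. Ordinary specialization is therefore an isomorphism $\mathbb Q[1]\to\mathbb Q[1]$.

On the other hand, $i^*G$ is the direct image of $\mathbb Q_{\mathbb A^1}[1]$ under $\mathbb A^1\hookrightarrow\mathbb P^1$, which is perverse. Hence $\tau_{<0}i^*G=0$, while $G_0=G$. So $sp_0$ is the map $0\to\mathbb Q[1]$, and $sp$ is not a filtered isomorphism, even on cohomology.

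Here (H1) and (H2) hold, and $R\Gamma(Y_s,Q_0)=\mathbb Q[1]$. Thus the obstruction in Theorem B can be nonzero.

**Remark (why the decomposition theorem appears).** Part (5) itself contains a degeneration statement. Let $f_0:X_0\to Y_0$ be proper and let $F_0$ be semisimple with $H^*(X_0,F_0)=0$. Apply (5) to the constant family over $S\setminus\{s\}$, whose special fibres are empty. Invertibility of all the $\beta_k$ then says that $H^*(Y_0,{}^pH^kf_{0*}F_0)=0$ for all $k$. So any proof of (5) also proves that the perverse Leray spectral sequence of every such pair $(f_0,F_0)$ degenerates at $E_2$.
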